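# Equivariant K-theory of perfect affine Schubert varieties, one cell at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löwit's theorem identifies the mod $p$ torus-equivariant K-theory of a perfect affine Schubert variety for $GL_n$ with the functions on its fixed-point scheme. It also says that $K=KH$ for these varieties. We give a short proof that uses no resolutions and no derived geometry. Adding a cell to a projective perfect variety changes both invariants exactly as adding the big cell to a projective space does. The proof applies to every projective perfect variety paved by representations of the torus.

## 1. Introduction

Let $k=\mathbb F_p$ and let $T$ be the perfection of a split torus over $k$. For a $T$-scheme $X$, let $K^T(X)$ be the nonconnective K-theory of perfect complexes on $[X/T]$. Put $K^T(X;k)=K^T(X)/p$ and $KH^T(X)=|K^T(X\times\Delta^\bullet)|$. For perfect $X$, put

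$$\operatorname{Fix}(X)=\{(t,x)\in T\times X: tx=x\},\qquad \mathcal H(X)=R\Gamma([\operatorname{Fix}(X)/T],\mathcal O).$$

The Dennis trace gives a map of spectra $\operatorname{tr}\colon K^T(X;k)\to\mathcal H(X)$; see [HSS, L1]. We use only two features of its construction. It is a natural transformation in $X$, and it sends an equivariant line bundle $\mathcal L$ to the function $(t,x)\mapsto\operatorname{tr}(t\mid\mathcal L_x)$.

**Theorem 1** (Löwit [L1]). *Let $X=X_{\le\mu}$ be a Schubert variety in the perfect affine Grassmannian or the Witt vector affine Grassmannian of $GL_n$. Let $T$ be the perfected diagonal torus. Then:*

1. *$\operatorname{tr}\colon K^T(X;k)\to\mathcal H(X)$ is an equivalence;*
2. *both sides are concentrated in degree zero;*
3. *integrally, $K^T(X)\to KH^T(X)$ is an equivalence.*

### Previous work

The only proof I know is that of [L1]. It identifies $\mathcal H$ with Hochschild homology through derived loop stacks. It then inducts along partial Demazure resolutions, refined to towers of derived projectivizations of two-term complexes. Jiang's semiorthogonal decomposition [J] is used to make the invariants of $X$ a direct summand of those of the tower. For $GL_2$, a second argument in [L1] combines the resolutions with proper excision.

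The sequel [L2] adapts the resolution method to truncating invariants. Its introduction explains why pavings appear unusable: the varieties are singular, the localization sequences are missing, and the trace is not an equivalence on affine space.

There is one caveat about the resolution route. Jiang's decomposition of $\operatorname{Perf}(\mathbb P_X(\mathcal E))$ contains $\operatorname{rank}\mathcal E$ copies of $\operatorname{Perf}(X)$, while the two-term complex written down in [L1] has rank zero. The direct-summand step therefore seems to need a further argument. Nothing below depends on it.

### What is new

We show that pavings do suffice. A *variety* will mean the perfection of a separated $k$-scheme of finite type, possibly reducible or empty. For a finite-dimensional representation $W$ of $T$, we write $\mathbb P(W)$ for the perfected space of lines. We also regard $W$ itself as a perfected affine space.

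A *projective $T$-variety* is a closed $T$-stable subvariety of some $\mathbb P(W)$. It is *paved* if it has a filtration $\emptyset=X_0\subset\dots\subset X_N=X$ by closed $T$-stable subvarieties such that each $X_r\setminus X_{r-1}$ is equivariantly isomorphic to a representation.

**Theorem 2.** *Assertions 1–3 hold for every paved projective $T$-variety $X$.*

The idea is to replace the invariant of a cell $V$ by the relative invariant of the pair $(X_r,X_{r-1})$. By excision (§3), this pair can be exchanged for $(\mathbb P(V\oplus k),\mathbb P(V))$. There we compute both sides directly (§4). Theorem 1 follows because Gaussian elimination paves $X_{\le\mu}$ (§6).

The proof uses no Demazure resolutions, derived projectivizations or comparison theorem for Hochschild homology. It needs no information about the singularities of $X$, and it assumes no result of [L1] or [L2].

Some of the ideas have earlier sources. The excision statement is in [L1], following Kelly–Morrow [KM]. There it is deduced from Tamme's criterion and Bhatt–Scholze's $v$-descent theorem for derived categories. We keep the criterion and replace the descent theorem by a short argument with the diagonal. Lemma 3 is a variant of an argument of Gabber; see [BST, §3] and [BS, Lemma 4.6]. Comparing two compactifications through a third is the usual way to define invariants with compact support; see [GS], [M, §4.1] and [Ku].

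## 2. Conventions and quoted results

Locally closed subsets of varieties carry their reduced structure, and are again varieties. So are fibre products of varieties. A morphism $Y\to X$ is *projective* if it factors through a closed immersion into some $X\times\mathbb P(W)$. Every morphism between projective varieties is projective, by its graph.

The symbol $\mathbb A^m$ always means ordinary, unperfected affine space with trivial action. We write $\varphi$ for Frobenius and $D(-)$ for the quasi-coherent derived $\infty$-category. All functors on it are derived.

Besides standard facts on coherent cohomology, Theorem 2 uses the following results.

**(A)** [BS, Lemmas 3.16 and 3.18]. If $B\leftarrow A\to C$ are perfect rings, then $\operatorname{Tor}^A_i(B,C)=0$ for $i>0$. Hence base change holds in $D(-)$ for every cartesian square of varieties.

For a closed subvariety $i\colon Z\to X$ with ideal $I_Z$, and any $f\colon Y\to X$, this gives
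$$i^*i_*=\mathrm{id},\qquad i^*I_Z=0,\qquad f^*I_Z=I_{f^{-1}Z}.$$
It also shows that $\operatorname{Fix}(X)$ agrees with its derived version.

**(B)** [T, Definition 14 and Theorem 18]. Consider a commutative square of small stable $\infty$-categories such that
$$\operatorname{Ind}\mathcal A\simeq\operatorname{Ind}\mathcal B\times_{\operatorname{Ind}\mathcal B'}\operatorname{Ind}\mathcal A'.$$
If $\operatorname{Ind}\mathcal B\to\operatorname{Ind}\mathcal B'$ has a fully faithful right adjoint, then $K$ takes the square to a pullback. This is a formal consequence of Thomason–Neeman localization.

**(C)** K-theory commutes with filtered colimits and is additive on semiorthogonal decompositions. By Quillen [Q1, Q2], $K(k)/p$ is $k$ in degree zero, and $K(k)\simeq K(\mathbb A^m)$.

**Generators.** Let $X$ be a quasi-compact separated $T$-scheme, and let $\pi\colon X\to[X/T]$ be the quotient map. Let $M$ be the character group of $T$. Then $\pi_*\pi^*F=\bigoplus_{\chi\in M}\chi\otimes F$. So $R\Gamma([X/T],-)$ is a retract of $R\Gamma(X,\pi^*-)$. It therefore commutes with direct sums, and we obtain the weight decomposition

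$$R\Gamma(X,\pi^*F)=\bigoplus_{\chi\in M}R\Gamma([X/T],\chi\otimes F).\tag{1}$$

In particular, perfect complexes on $[X/T]$ are compact. Suppose that $X$ has an equivariant ample line bundle $\mathcal O(1)$. Its powers generate $D(X)$ [N, Example 1.10]. By (1), the bundles $\chi\otimes\mathcal O(a)$ generate $D([X/T])$. Thus
$$D([X/T])=\operatorname{Ind}\operatorname{Perf}([X/T]),$$
and these bundles generate $\operatorname{Perf}([X/T])$ as a thick subcategory. The same argument applies to an ordinary split torus.

## 3. Excision

**Lemma 3.** *Let $f\colon Y\to X$ be a projective morphism of varieties, and let $i\colon Z\to X$ be a closed subvariety. Suppose that $\mathcal O_X\to f_*\mathcal O_Y$ is an isomorphism over $X\setminus Z$. Then $F\simeq f_*f^*F$ for every $F\in D(X)$ with $i^*F=0$. In particular, $I_Z\simeq f_*I_{f^{-1}Z}$.*

*Proof.* We may assume that $X=\operatorname{Spec}A$ and $Z=\operatorname{Spec}A/I$. Write $f$ as the perfection of a projective morphism $Y_0\to\operatorname{Spec}A_0$, with $A_0$ of finite type over $k$. Put
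$$C_0=\operatorname{cone}(A_0\to R\Gamma(Y_0,\mathcal O)),\qquad C=\operatorname{cone}(A\to R\Gamma(Y,\mathcal O))=\operatorname{colim}_\varphi C_0.$$
Let $N_0$ be the image of $H^*(C_0)$ in $N=H^*(C)$. It is a finitely generated $A_0$-module, and $N$ is the increasing union of the $\varphi^{-r}N_0$.

Let $u\in I$. By hypothesis $N[1/u]=0$, so some power $u^e$ kills $N_0$. Then $u^{e/p^r}$ kills $\varphi^{-r}N_0$, and so does $u$ once $p^r\ge e$. Hence $IN=0$.

The bounded complex $C$ is therefore a finite extension of shifts of $A/I$-modules. Since $F\otimes_AA/I=0$, we get $F\otimes_AC=0$. By the projection formula, this is the cone of $F\to f_*f^*F$. For the last assertion, take $F=I_Z$ and use (A). ∎

For a contravariant functor $\mathsf F$ to spectra, write $\mathsf F(X,Z)=\operatorname{fib}(\mathsf F(X)\to\mathsf F(Z))$.

**Proposition 4.** *Let $f\colon Y\to X$ be an equivariant morphism of projective $T$-varieties. Let $Z\subset X$ be closed and $T$-stable, and put $E=f^{-1}Z$. Suppose that $f$ is an isomorphism over $X\setminus Z$. Then*
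$$f^*\colon\mathsf F(X,Z)\to\mathsf F(Y,E)$$
*is an equivalence for $\mathsf F=\mathcal H$ and for $\mathsf F=K^T(-\times\mathbb A^m)$, $m\ge0$.*

*Proof.* The map $\operatorname{Fix}(Y)\to\operatorname{Fix}(X)$ is projective. It is an isomorphism away from $\operatorname{Fix}(Z)$, whose preimage is $\operatorname{Fix}(E)$. Apply the last assertion of Lemma 3, take cohomology, and take weight zero. This settles $\mathcal H$.

For K-theory, put $\mathcal D(X)=D([X\times\mathbb A^m/T])$. Forgetting the action and pushing forward to $X$ gives a conservative functor $\mathcal D(X)\to D(X)$. By flat base change, it commutes with pullback and pushforward along equivariant maps of varieties. Hence base change and Lemma 3 hold in $\mathcal D$ as well.

Let $i\colon Z\to X$, $j\colon E\to Y$ and $g\colon E\to Z$ be the evident maps. We know that $\mathcal D=\operatorname{Ind}\operatorname{Perf}$ and that $j_*$ is fully faithful. By (B), it suffices to show that the pullback functor
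$$\Phi\colon\mathcal D(X)\to\mathcal D(Y)\times_{\mathcal D(E)}\mathcal D(Z)$$
is an equivalence. Its right adjoint sends $(G,H,\,j^*G\simeq g^*H)$ to
$$\Psi(G,H)=f_*G\times_{f_*j_*j^*G}i_*H.$$

*The unit $F\to\Psi\Phi F$ is invertible.* If $i^*F=0$, this is Lemma 3. If $F=i_*H$, then $f^*F=j_*g^*H$ by base change, so $\Psi\Phi F=i_*H$. Every $F$ is an extension of objects of these two kinds, since $i^*$ kills the fibre of $F\to i_*i^*F$.

*The functor $\Psi$ is conservative.* By base change, $i^*$ inverts the map $f_*G\to f_*j_*j^*G$. Hence $i^*\Psi(G,H)=H$. Suppose that $\Psi(G,H)=0$. Then $H=0$, so $j^*G=0$ and $f_*G=0$.

Let $p_1,p_2\colon Y\times_XY\to Y$ be the projections. The diagonal $\delta$ is a closed immersion, and it is an isomorphism away from $p_2^{-1}E$. The complex $p_2^*G$ restricts to zero on $p_2^{-1}E$. Lemma 3 for $\delta$ gives $p_2^*G\simeq\delta_*\delta^*p_2^*G=\delta_*G$. Therefore
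$$G=p_{1*}\delta_*G\simeq p_{1*}p_2^*G\simeq f^*f_*G=0.$$

A fully faithful functor with a conservative right adjoint is an equivalence. ∎

## 4. Projective spaces

**Proposition 5.** *Let $W$ have weights $\chi_1,\dots,\chi_d$, listed with multiplicity. Put $P=\mathbb P(W)$ and*
$$A_W=\Big(k[M][x]\Big/\prod_{i=1}^d(x-\chi_i)\Big)_{\mathrm{perf}}.$$
*Then $K^T(P;k)$ is $A_W$ in degree zero, with $x=[\mathcal O(-1)]$. The trace for $P$ is an equivalence, and $K^T(P)\simeq K^T(P\times\mathbb A^m)$ for all $m$.*

*Proof.* We may assume $d\ge1$.

*K-theory.* Choose a lattice $M_0\subset M$ containing the $\chi_i$, with $M=M_0[1/p]$. The torus $T_0=\operatorname{Spec}k[M_0]$ acts on the ordinary projective space $P_0$ of $W$. The pair $(P,T)$ is the limit of $(P_0,T_0)$ along Frobenius. Pullback gives an equivalence

$$\operatorname{colim}_{(\varphi\times\mathrm{id})^*}\operatorname{Perf}([P_0\times\mathbb A^m/T_0])\simeq\operatorname{Perf}([P\times\mathbb A^m/T]).\tag{2}$$

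Indeed, cohomology turns this limit into a colimit, compatibly with the decomposition (1). So the functor is fully faithful. Its image is thick and contains the generators $\chi\otimes\mathcal O(a)$.

At finite level we use Beilinson's argument [B]. By the Koszul complex, the bundles $\chi\otimes\mathcal O(-a)$ with $\chi\in M_0$ and $0\le a<d$ already generate. By (1) and the cohomology of projective space, they are semiorthogonal, and each generates a copy of $\operatorname{Perf}(\mathbb A^m)$. Thus
$$K^{T_0}(P_0\times\mathbb A^m)\simeq\bigoplus_{\chi\in M_0,\ 0\le a<d}K(\mathbb A^m),$$
compatibly with pullback from $m=0$. Now (C) and (2) give $K^T(P)\simeq K^T(P\times\mathbb A^m)$.

By (C), $K^{T_0}(P_0;k)$ lies in degree zero and has basis $\chi x^a$, with $\chi$ and $a$ as above. The Koszul relation identifies this ring with $k[M_0][x]/\prod(x-\chi_i)$. The map $\varphi^*$ raises line bundles to the $p$-th power, so it is the Frobenius of this ring. By (2), $K^T(P;k)=A_W$. This ring is spanned by the monomials $\chi x^a$ with $\chi\in M$ and $a\in\mathbb Z[1/p]_{\ge0}$, which are classes of line bundles.

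*The trace.* View $\Sigma=\operatorname{Spec}A_W$ as the variety of pairs $(t,x)$ such that $x$ is an eigenvalue of $t$ on $W$. Consider the projective, $T$-invariant morphism
$$q\colon\operatorname{Fix}(P)\to\Sigma,\qquad(t,\ell)\mapsto(t,\text{ eigenvalue of }t\text{ on }\ell).$$
By the formula for the trace of a line bundle, $\operatorname{tr}=q^*$ on $A_W$. It suffices to show that $q^*\colon A_W\to R\Gamma(\operatorname{Fix}(P),\mathcal O)$ is an equivalence. The target then has weight zero, so it equals $\mathcal H(P)$.

For $(t,x)\in\Sigma$, the set $J=\{i:\chi_i(t)=x\}$ is nonempty. Let $Z_r\subset\Sigma$ be the closed locus where $|J|\ge r$. Then $Z_1=\Sigma$ and $Z_{d+1}=\emptyset$. On $Z_r\setminus Z_{r+1}$ the set $J$ is locally constant. There $q$ is locally a product with the perfected projective space on the coordinates in $J$, which has $R\Gamma(\mathcal O)=k$. Lemma 3 for $q^{-1}Z_r\to Z_r$ gives
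$$R\Gamma(Z_r,I_{Z_{r+1}})\simeq R\Gamma(q^{-1}Z_r,I_{q^{-1}Z_{r+1}}).$$
By descending induction, $R\Gamma(Z_r,\mathcal O)\simeq R\Gamma(q^{-1}Z_r,\mathcal O)$ for all $r$. The case $r=1$ is the claim. ∎

## 5. Proof of Theorem 2

Call a pair $(X,Z)$ *good* if both of the following hold:

- the relative trace is an equivalence of spectra concentrated in degree zero;
- $K^T(X,Z)\to K^T(X\times\mathbb A^m,Z\times\mathbb A^m)$ is an equivalence for every $m$.

If $(X,Z)$ and $(Z,\emptyset)$ are good, then so is $(X,\emptyset)$, by the long exact sequences. If $(X,\emptyset)$ is good, then assertions 1 and 2 hold. Assertion 3 holds too, because the simplicial spectrum $K^T(X\times\Delta^\bullet)$ is constant. By induction on the paving, it suffices to show that $(X,Z)$ is good when $U=X\setminus Z$ is equivariantly isomorphic to a representation $V$.

Put $P=\mathbb P(V\oplus k)$, so that $P\setminus\mathbb P(V)=V$. The pair $(P,\mathbb P(V))$ is good by Proposition 5, since $A_{V\oplus k}\to A_V$ is surjective.

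Let $\Gamma\subset U\times V$ be the graph of the isomorphism, and let $Y$ be its closure in $X\times P$. Then $Y$ is a projective $T$-variety. By separatedness, $\Gamma$ is closed both in $U\times P$ and in $X\times V$. Hence $\Gamma$ is the full preimage in $Y$ of $U$, and also of $V$. Proposition 4 applies to both projections and gives
$$\mathsf F(X,Z)\xrightarrow{\ \sim\ }\mathsf F(Y,Y\setminus\Gamma)\xleftarrow{\ \sim\ }\mathsf F(P,\mathbb P(V)).$$
This holds for $\mathsf F=\mathcal H$ and $K^T(-\times\mathbb A^m)$, and hence for $K^T(-;k)$. The equivalences are pullbacks, so they commute with the trace and with $K^T(-)\to K^T(-\times\mathbb A^m)$. Thus $(X,Z)$ is good. ∎

## 6. Proof of Theorem 1

It remains to see that $X=X_{\le\mu}$ is a paved projective $T$-variety. The paving is the classical one by Iwahori orbits. We include a proof that covers equal and mixed characteristic together.

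Let $\mathfrak o$ be a complete discrete valuation ring with residue field $k$ and uniformizer $\varpi$. For a perfect ring $R$, put $\mathfrak o_R=R[[\varpi]]$ in equal characteristic. In mixed characteristic, put $\mathfrak o_R=\mathbb W(R)\otimes_{\mathbb Z_p}\mathfrak o$, where $\mathbb W$ denotes Witt vectors. Write $[c]\in\mathfrak o_R$ for the multiplicative lift of $c\in R$.

A *lattice* is a finitely generated projective $\mathfrak o_R$-submodule $\Lambda\subset\mathfrak o_R[1/\varpi]^n$ that spans after inverting $\varpi$. The $R$-points of $X$ are the lattices with elementary divisors $\le\mu$ at every point of $\operatorname{Spec}R$. The torus acts through $\operatorname{diag}([t_1],\dots,[t_n])$.

**Projectivity.** This comes with the construction of the affine Grassmannian. In equal characteristic, the Plücker embedding is equivariant. In mixed characteristic, $X$ is the perfection of a projective scheme, with ample line bundle $\widetilde{\det}(p^{-r}\mathfrak o_R^n/\Lambda)$ for $r\gg0$ [BS, Theorems 1.1 and 8.3]. For ramified $\mathfrak o$, one views lattices as $\mathbb W(R)$-lattices [BS, §9].

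This determinant is functorial in the quotient module, hence $T$-equivariant. Choose finitely many sections of a power of it that embed $X$. Their weight components give an equivariant embedding.

**Pivots.** Extend the standard basis to vectors $e_j$, $j\in\mathbb Z$, by $e_{j+n}=\varpi e_j$. Every vector has a unique expansion $v=\sum_{j\gg-\infty}[c_j(v)]e_j$. Let $L_j$ be the lattice defined by $c_l=0$ for all $l<j$. Then $L_1=\mathfrak o_R^n$, and $c_j$ identifies $L_j/L_{j+1}$ with $R$. For a lattice $\Lambda$, define the ideals of leading coefficients
$$\mathfrak a_j(\Lambda)=c_j(\Lambda\cap L_j)\subset R.$$

Over a perfect field, call $S=\{j:\mathfrak a_j\ne0\}$ the *pivot set* of $\Lambda$. It is bounded below, contains all large integers, and satisfies $S+n\subset S$. Hence
$$S=\bigsqcup_{i=1}^n(s_i+n\mathbb Z_{\ge0}),\qquad s_i\equiv i\pmod n.$$

Choose $a,b$ such that $L_b\subset\Lambda\subset L_a$ at all points of $X$. Only finitely many pivot sets occur on $X$. Let $C_S\subset X$ be the corresponding nonempty loci. They are $T$-stable, because $T$ preserves each $L_j$. For $a\le j\le b$, we have
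$$\#\{l:a\le l<j,\ l\notin S\}=\operatorname{length}L_a/(\Lambda+L_j),$$
and these numbers determine $S$. Each is the least valuation of a maximal minor of a matrix of generators of $\Lambda+L_j$, written in a basis of $L_a$. So each is upper semicontinuous on $X$.

Order the $C_S$ by decreasing sum of these numbers, breaking ties arbitrarily. Then the union of each initial segment is closed.

**Lemma 6.** *For every perfect ring $R$, the $R$-points of $C_S$ are exactly the spans of vectors*
$$v_i=e_{s_i}+\sum_{j>s_i,\ j\notin S}[c_{ij}]e_j\qquad(1\le i\le n,\ c_{ij}\in R).\tag{3}$$
*The finitely many coefficients $c_{ij}$ are uniquely determined by the lattice.*

*Proof.* Given vectors (3), define a linear map $g$ by $ge_{s_i}=v_i$. Then $(g-1)L_j\subset L_{j+1}$ for all $j$. By completeness, $g$ is an automorphism of every $L_j$, and it acts trivially on $L_j/L_{j+1}$. So the span of the $v_i$ is a lattice with the same ideals $\mathfrak a_j$ and the same elementary divisors as the span of the $e_{s_i}$. In particular, all its fibres have pivot set $S$.

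Conversely, let all fibres of a lattice $\Lambda$ have pivot set $S$. For $j\notin S$ we have $\mathfrak a_j=0$, since $R$ is reduced. We show that $\mathfrak a_j=R$ for $j\in S$, by induction on $j$.

Let $\mathfrak m\subset R$ be a maximal ideal. Choose $v\in\Lambda$ whose image $\bar v$ over $R/\mathfrak m$ lies in $e_j+L_{j+1}$. Suppose that $v\in L_l$ with $l<j$, so that $c_l(v)\in\mathfrak m$.

- If $l\notin S$, then $c_l(v)=0$, so $v\in L_{l+1}$.
- If $l\in S$, induction provides $w\in\Lambda\cap(e_l+L_{l+1})$. Subtracting $[c_l(v)]w$ moves $v$ into $L_{l+1}$ without changing $\bar v$.

After finitely many steps, $v\in L_j$. Hence $\mathfrak a_j\not\subset\mathfrak m$ for every $\mathfrak m$, and $\mathfrak a_j=R$.

Now take a vector in $\Lambda\cap(e_{s_i}+L_{s_i+1})$ and clear its later coefficients in positions $j\in S$, in increasing order. Since $\Lambda\supset L_j$ for large $j$, the tail can then be removed in one step. This produces $v_i\in\Lambda$ of the form (3). It is unique, because the difference of two distinct choices would have a nonzero leading coefficient in a position outside $S$. The $v_i$ span a sublattice of $\Lambda$ with the same ideals $\mathfrak a_j$. Both lattices contain $L_j$ for large $j$, so they are equal.

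Finally, we have shown that all lattices with pivot set $S$ have the same elementary divisors. Since one of them lies in $X$, they all do. ∎

By Lemma 6, $C_S$ is a perfected affine space with coordinates $c_{ij}$. The vector $[t_i]^{-1}t\,v_i$ again has the form (3). So $t\in T$ acts by
$$c_{ij}\mapsto t_jt_i^{-1}c_{ij},$$
where the indices of $t$ are read modulo $n$. Thus $C_S$ is a representation, $X$ is paved, and Theorem 1 follows from Theorem 2. ∎
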